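# Optimal Preprocessing–Query Trade-offs for Sublinear-Time Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $(k,K)$-gap edit distance problem we must decide whether two length-$n$ strings have edit distance at most $k$ or at least $K$. For a subpolynomial gap $K/k$, Bringmann, Cassis, Fischer and Nakos (ICALP '22) achieve query time $n/k+k$ after preprocessing one string in time $n$, and query time $k$ after preprocessing both strings separately in time $n$, all up to factors $n^{o(1)}$. With the same convention, we prove the following for every $1\le q\le k$:

- After preprocessing *one* string in time $n/q$, a query takes time $n/k+q$.
- After preprocessing *both* strings separately in time $n/q$, a query takes time $q$.

Thus a factor $k$ can be removed from the preprocessing time or from the term $k$ in the query time, or split between the two. We also prove unconditional lower bounds that match both trade-offs in their whole range.

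## 1 Introduction

The *edit distance* $\mathrm{ED}(X,Y)$ counts the insertions, deletions and substitutions needed to turn $X$ into $Y$. In close to linear time it can be approximated within a subpolynomial [AO12], polylogarithmic [AKO10] or constant factor [AN20], and a recent preprint claims a factor $1+\varepsilon$ [OAI26]. Below linear time one studies the *$(k,K)$-gap problem* of distinguishing $\mathrm{ED}(X,Y)\le k$ from $\mathrm{ED}(X,Y)\ge K$. For subpolynomial gaps, and ignoring subpolynomial factors, the best published algorithm takes time $n/k+k^2$ [BCFK24], improving on [BCFN22a]. The known lower bound is $n/k+\sqrt n$ [BEK+03, AN10].

Goldenberg, Rubinstein and Saha [GRS20] proposed to preprocess one or both strings, each without access to the other. The closest work to ours is by Bringmann, Cassis, Fischer and Nakos [BCFN22b]; see Table 1. They asked whether the term $+k$ in their one-sided query time is necessary, and noted that no lower bound was known in the two-sided model. Their preprocessing takes at least linear time. We address the more general question:

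> *Which pairs of preprocessing time and query time can be achieved with a subpolynomial gap?*

| Source | Gap | Preprocessing time | Query time |
|---|---|---|---|
| [BCFK24] | $n^{o(1)}$ | none | $n/k+k^2$ |
| [BCFN22b] | $n^{o(1)}$ | one-sided, $n$ | $n/k+k$ |
| *Theorem 1* | $n^{o(1)}$ | one-sided, $n/q$ | $n/k+q$ |
| [GRS20] | $1$ | two-sided, $n$ | $k^2$ |
| [OR07] | $n^{o(1)}$ | two-sided, $n^2$ | $1$ |
| [BCFN22b] | $n^{o(1)}$ | two-sided, $n$ | $k$ |
| *Theorem 2* | $n^{o(1)}$ | two-sided, $n/q$ | $q$ |

*Table 1. Running times up to factors $n^{o(1)}$. The parameter $q\in[1,k]$ is arbitrary.*

**Our Results.** We write $\widetilde O$ to hide polylogarithmic factors and $O^*$ to hide factors $2^{\widetilde O(\log^{3/4}n)}$. There is a function $g(n)=O^*(1)$ such that the next two theorems hold for all $1\le q\le k$ and $k\,g(n)\le K\le n$.

**Theorem 1 (One-Sided Preprocessing).** *We can preprocess $Y$ in time $O^*\!\big(\frac{nk}{Kq}\big)$ so that, given $X$, the $(k,K)$-gap problem is solved with high probability in time $O^*(n/K+q)$.*

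**Theorem 2 (Two-Sided Preprocessing).** *We can preprocess $X$ and $Y$ separately in time $O^*\!\big(\frac{nk}{Kq}\big)$ so that the $(k,K)$-gap problem is solved with high probability in time $O^*(q)$.*

For $q=1$, Theorem 1 answers the question from [BCFN22b]. For $q=k$, both theorems retain the earlier query times with preprocessing time $O^*(n/K)$. Our lower bounds allow both phases to be adaptive.

**Theorem 3 (Lower Bounds).** *Let $1\le k<K\le n/\log^2n$. Suppose that an algorithm with preprocessing time $P$ and query time $Q\ge1$ solves the $(k,K)$-gap problem with probability $2/3$.*

1. *If it is one-sided, then $Q=\Omega(n/K)$ and $(P+Q)Q=\Omega(nk/K)$.*
2. *If it is two-sided, then $P+Q=\Omega(n/K)$. If moreover $K\le kn^{o(1)}$, then $(P+Q)Q\ge n^{1-o(1)}$.*

This answers our question for all subpolynomial gaps above $g(n)$. Up to factors $n^{o(1)}$, the pair $(P,Q)$ is achievable

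- in the one-sided model if and only if $Q\ge n/k$ and $(P+Q)Q\ge n$;
- in the two-sided model if and only if $P+Q\ge n/k$ and $(P+Q)Q\ge n$.

For sufficiency, take $q=\min(Q,k)$, and run the preprocessing at query time if $P<Q$.

Our hidden factors are larger than the $2^{\widetilde O(\sqrt{\log n})}$ of [BCFN22b]. For almost-linear two-sided preprocessing we match that bound as well (Remark 7).

**Our Techniques.** We build on the tree distance and precision sampling of Andoni, Krauthgamer and Onak [AKO10]. We hash this distance by applying MinHash [Bro97] to sets of shifted windows, as used by Ostrovsky and Rabani [OR07]. The main new step is to make the tree distance almost translation invariant. An additive argument then shows that a few children of a node suffice to rule out all bad shifts. The step is related in spirit to deterministic sampling [Vis91] and to constraint generation [Cla95]. The two-sided lower bound rests on a communication bound for decision trees, which we derive from an inequality of Schramm and Steif [SS10].

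**Further Related Work.** Kociumaka and Saha [KS20] give a sublinear-time embedding with a quadratic gap. Boyle et al. [BDG+22] synchronize shifted strings in sublinear time. Kociumaka, Mukherjee and Saha [KMS23] maintain a subpolynomial approximation under updates, using a joint data structure for the two strings.

**Future Directions.** We leave open whether all hidden factors can be lowered to $2^{\widetilde O(\sqrt{\log n})}$, and what the optimal two-sided trade-off is for polynomial gaps.

## 2 Preliminaries

We use a word RAM with $O(\log n)$-bit words and an alphabet of polynomial size. A query has random access to both strings and to the preprocessed data. As in [BCFN22b], randomness is public; we model it as a random-access string of polynomial length. We use random functions freely. They are implemented by hashing their arguments into this string, which adds $1/\mathrm{poly}(n)$ to the final error probability.

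A *potential call* of a recursive procedure is a position in its recursion tree, whether or not that call is executed. Each potential call has its own part of the public randomness.

We assume that $n$ is large. Let $h=\lceil\log^{1/4}n\rceil$, let $B$ be the least power of two with $B^h\ge n$, and put
$$L=\log^{100}n,\qquad \alpha=L^{h+1},\qquad \lambda=\alpha^{\kappa h}$$
for a sufficiently large constant $\kappa$. Then
$$B^h=O^*(n),\qquad \lambda^{O(1)}=B^{o(1)},\qquad B^{O(1)}\lambda^{O(h)}=O^*(1).$$
So a recursion of depth $h$ may lose a factor $\lambda^{O(1)}$ on every level, but a factor $B$ only a constant number of times.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $2^{-\Omega(\log^2n)}$. All our procedures take $n^{O(h)}$ steps in the worst case. Hence such failures affect neither correctness nor expected running times, and we ignore them.

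## 3 Overview

### 3.1 A Tree Distance That Tolerates Translation

Pad $X$ and $Y$ infinitely in both directions with a new symbol. A *point* is a position in one of the two strings, and $x+e$ is the point $e$ steps to the right of $x$. For $c\in\mathbb Z$, let $w_c$ be proportional to $2^{-|c|/(hB)}$, with $\sum_cw_c=1$. Note that $w_c\le1/B$.

For a *level* $\ell\in\{0,\dots,h\}$ and a *mass* $M>0$ we define two pseudometrics on points:

- $D_{0,M}(x,y)$ is $M$ if the symbols at $x$ and $y$ differ, and $0$ otherwise.
- $G_{\ell,M}$ is the largest pseudometric with $G_{\ell,M}\le D_{\ell,M}$ and $G_{\ell,M}(x,x+1)\le1$ for all $x$. Equivalently, it is the shortest-path distance using *jumps* of length $D_{\ell,M}$ and *shifts* of length $1$.
- For $\ell\ge1$, write $x_c=x+cB^{\ell-1}$ and set
$$D_{\ell,M}(x,y)=\sum_{c\in\mathbb Z}G_{\ell-1,w_cM}(x_c,y_c).$$

When $\ell$ and $M$ are clear we write $D$ and $G$, and we write $D_c,G_c$ for the distances $D_{\ell-1,w_cM},G_{\ell-1,w_cM}$ of *child* $c$. The next two lemmas are proved in Appendix A.

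**Lemma 4 (Basic Properties).** *Let $M\le B^{\ell-2}$.*

*(a) Scaling: $G\le D\le M$. Multiplying $M$ by $a\ge1$ multiplies each distance by a factor in $[1,a]$.*

*(b) Translation: if $|u|<B^\ell$, then $D(x+u,y+u)\le2D(x,y)$, and likewise for $G$.*

*(c) Single shift: there is an $e$ with $|e|\le G(x,y)$ and $D(x,y+e)\le2G(x,y)$.*

*(d) If $\ell=h$ and $x,y$ are the first positions of $X,Y$, then*
$$\frac{M}{\alpha B^h}\,\mathrm{ED}(X,Y)\le G(x,y)\le\alpha B\cdot\mathrm{ED}(X,Y).$$

A *type* is a triple $(\ell,M,t)$ with $M\le B^{\ell-2}$ and a *threshold* $t>0$. Its *size* is $N=M/t$. Roughly, deciding whether $G\le t$ requires $N$ sampled symbols and shifts of up to $t$. A type with $N\le1$ is *trivial*, since then $G\le t$ always holds. All nontrivial types that occur will have $M,t\in[n^{-O(1)},n^{O(1)}]$.

Let $\mathcal C=\{c:|c|\le B\log^3n\}$ and $\bar t=t/\log^4n$. To *draw thresholds* for a nontrivial type means to pick independent uniform $t_c\in[\bar t/B,\bar t\,]$ for $c\in\mathcal C$. They satisfy
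$$\mathbb E[1/t_c]\le\frac{\log^5n}{t},\qquad \min(1,z/\bar t)-\frac1B\le\Pr[t_c<z]\le\min(1,z/\bar t).\tag{1}$$

**Lemma 5 (Precision Sampling).** *For fixed $x,y$, w.o.p. the following holds: if $G_c(x_c,y_c)\le4t_c$ for all $c\in\mathcal C$, then $D(x,y)\le t/4$.*

### 3.2 How to Preprocess in Sublinear Time?

Lemma 5 leads to a locality-sensitive hash function for $G$ that costs about $Nt$ to evaluate. To go below this product, we discard most children.

Suppose that the offsets $\delta_0,\dots,\delta_p$ are good for some child. By translation, so is every offset $\delta_0+\sum_i\varepsilon_i(\delta_i-\delta_0)$ with $\varepsilon_i\in\{-1,0,1\}$, up to a factor $O(p)$. Every set of offsets is spanned in this way by $O(\log n)$ of its elements. We can therefore check cheaply whether a child rules out any offset that is still alive, and only few children will do so.

The resulting hash function costs about $N+t$. It also lets us *synchronize*: two points that are close in $G$ can move, each without seeing the other, to points that are close in $D$.

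### 3.3 How to Answer Queries?

Let $T=k/q$. The preprocessing spends time about $TN$ on a subproblem of size $N$, which suffices to prepare for all shifts up to $T$. In the one-sided model, the query searches through larger shifts on a grid of step about $T$, in time $N+t/T$.

In the two-sided model, we compare precomputed hash values if $t\le T$, and we use the one-sided algorithm if $N\le t/T$. Otherwise we synchronize and recurse. After synchronization the distances of the children have a small sum, so only about $t/T$ subproblems are visited.

## 4 The Algorithms in Detail

**Outline.** Sections 4.1–4.3 construct the hash functions and the synchronizer. Sections 4.4 and 4.5 treat the two models, and Section 4.6 proves Theorems 1 and 2. Until then, all running times are expected.

### 4.1 Hashing

To *round* a type, round its mass up and its threshold down to powers of two. This increases $N$ and $G/t$ by a factor of at most $4$.

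A *scheme* of type $(\ell,M,t)$ assigns a label to every point. For a trivial type the label is constant. Otherwise, if $\ell=0$, the label is the symbol at the point.

In the remaining case, the scheme has thresholds $t_c$, a set $W\subseteq\mathcal C$, and for each $c\in W$ a scheme $S_c$ of the rounded type $(\ell-1,w_cM,t_c)$. The *raw label* of $x$ is the tuple of the $S_c$-labels of $x_c$ for $c\in W$. Let $m=\lceil t/4\rceil$. List the raw labels of $x,\dots,x+m-1$ and number the occurrences of each value by $1,2,\dots$. A random function assigns a rank to each pair (value, number), and the *label* of $x$ is the smallest of these $m$ ranks. Ranks have $\log^2n$ bits, so w.o.p. there are no ties.

A *full scheme* draws its thresholds at random and uses $W=\mathcal C$ everywhere. Its subschemes of equal type may be independent or shared. A *pruned scheme* arises from a full scheme by deleting children, in any way that is independent of its rank functions.

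**Lemma 6 (Hashing).** *Fix points $x,y$.*

*(a) In a full scheme, w.o.p., equal raw labels imply $D(x,y)\le t/4$, and equal labels imply $G(x,y)\le t$.*

*(b) In a pruned scheme, the labels differ with probability at most $\alpha G(x,y)/t$, and the raw labels differ with probability at most $\alpha D(x,y)/t$.*

*(c) A full scheme can be evaluated on $r\ge1$ consecutive points in time $O^*((N+1)(r+t))$. With sharing, it can also be evaluated in time $\widetilde O(B(r+B^\ell))$.*

*Proof.* Trivial types and level $0$ are immediate, as $G_{0,M}=D_{0,M}$. We proceed by induction on $\ell$.

(a) Equal raw labels give $G_c(x_c,y_c)\le t_c$ for all $c\in\mathcal C$, so Lemma 5 applies. Equal labels give equal raw labels at some $x+e$ and $y+e'$ with $0\le e,e'<m$. Hence $G(x,y)\le t/4+2(m-1)\le t$.

(b) Fix all thresholds. Let $\Phi(x,y)$ be the maximum, over all ways of deleting children, of the probability that the labels differ. Then $\Phi$ and $\mathbb E\Phi$ are pseudometrics. We show that $\mathbb E\Phi\le L^\ell G/t$.

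By induction and (1), the corresponding quantities of the children have expected sum at most $4L^{\ell-1}\log^5n\cdot D(x,y)/t$. This proves the claim about raw labels. If two lists of $m$ raw labels differ in $j$ places, their minimum ranks differ with probability at most $2j/m$. With translation, we get $\mathbb E\Phi\le L^\ell D/t$. Also $\Phi(x,x+1)\le2/m\le8/t$. The claim follows from the maximality of $G$.

(c) Maintain the ranks in the sliding window in a search tree. By (1), the expected total size of the subschemes grows by a factor of at most $L$ per level. So $O^*(N)$ of them are nontrivial, and each is needed on $O(r+t)$ points. With sharing, there are $O(\log^2n)$ schemes per level, each needed on $r+\widetilde O(B^\ell)$ points. Each evaluation costs $\widetilde O(B)$. ∎

**Remark 7.** Lemmas 4 and 5, and Lemma 6 with the second time bound, also hold for $h=\lceil\sqrt{\log n}\,\rceil$. Take $M=B^{h-2}$ and $t=10\alpha^2Bk$, and store $O(\log n)$ independent labels per string. This gives a two-sided algorithm with gap $2^{\widetilde O(\sqrt{\log n})}$, preprocessing time $n2^{\widetilde O(\sqrt{\log n})}$ and polylogarithmic query time.

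### 4.2 Selecting Few Children

Fix an integer grid step $s$, which is $1$ unless stated otherwise. Given a radius $r$, an *offset* is a multiple of $s$ in $[-r,r]$. A *$\beta$-table* for a type, points $x,y$ and radius $r$ assigns to each offset $\delta$ a value $A(\delta)\in[0,1]$ such that
$$G(x+\delta,y)>t\implies A(\delta)=0,\qquad G(x+\delta,y)\le t/\beta\implies A(\delta)\ge3/4.$$
A *$\beta$-test* is a table of radius $0$, and it *accepts* if $A(0)>0$. All our tables are correct w.o.p. For trivial types we use $A\equiv1$.

**Certifying.** To *certify* $G_{\ell,M}(x,y)\le t$, run $\beta$-tests of type $(\ell,M\gamma/t,\gamma)$ for $\gamma=t/B,2t/B,4t/B,\dots,t$ until one accepts. All these types have size $M/t$. By scaling, acceptance proves $G\le t$, and the test for $\gamma$ accepts if $G\le\gamma/\beta$. Hence certification succeeds whenever $G\le t/\beta$. The thresholds of the executed tests sum to
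$$O\big(t/B+\min(t,\beta G(x,y))\big).\tag{2}$$

**Spanning.** Say that $\delta_0,\dots,\delta_p$ *span* the numbers $\delta_0+\sum_{i\ge1}\varepsilon_i(\delta_i-\delta_0)$ with $\varepsilon_i\in\{-1,0,1\}$. Suppose that no $\delta_i$ is spanned by its predecessors. Then the differences $\delta_i-\delta_0$ have distinct subset sums, so $2^p\le4pr+1$ and $p=O(\log n)$. This is the standard bound for dissociated sets [TV06]. Greedily, in time $\widetilde O(1+r/s)$, we can thus find $O(\log n)$ elements of any set of offsets that span the set.

Fix a nontrivial type with $\ell\ge1$, points $x,y$, and a radius $r$ with $Lr\le B^{\ell-1}$. Put $g_c(\delta)=G_c(x_c+\delta,y_c)$. If $\delta$ is spanned by $O(\log n)$ offsets $\delta_i$, then
$$g_c(\delta)\le L\cdot\max_ig_c(\delta_i).\tag{3}$$
Indeed, $G_c(x_c+\delta_0,x_c+\delta_i)\le2\max_jg_c(\delta_j)$, and we can walk from $x_c+\delta_0$ to $x_c+\delta$ along $O(\log n)$ translates of these pairs.

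The following algorithm assumes a subroutine for $\beta$-tables on level $\ell-1$, where $L\le\beta\le B$.

> **Algorithm 1.** Draw thresholds $t_c$. Let $\theta_c=2/3-E_c/\log^2n$ for independent standard exponentials $E_c$. Start with $W=\emptyset$ and $A\equiv1$. For each $c\in\mathcal C$ in order:
>
> 1. Let $\Delta=\{\delta:A(\delta)>\theta_c\}$, and find $O(\log n)$ elements $\delta_i\in\Delta$ that span $\Delta$. Try to certify $g_c(\delta_i)\le t_c/(\beta L)$ for each $i$. If all attempts succeed, or if $\Delta=\emptyset$, *skip* $c$.
> 2. Otherwise compute $\beta$-tables $A_c$ and $A'_c$ for $g_c$, with thresholds $t_c$ and $4\beta t_c$ respectively.
> 3. Let $\psi_c=\max_\delta\min(A(\delta),1-A_c(\delta))$. If $\psi_c>\theta_c$, *add* $c$ to $W$ and set $A\leftarrow\min(A,A'_c)$.

W.o.p. all $\theta_c$ lie in $[1/3,2/3]$. Their distribution, borrowed from noisy threshold tests in differential privacy [DR14], matters only in Lemma 10.

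**Lemma 8 (Selection).**

*(a) W.o.p., every offset $\delta$ with $g_c(\delta)\le4t_c$ for all $c\in W$ satisfies $D(x+\delta,y)\le t/4$. Moreover, steps 2 and 3 would not have added a skipped child.*

*(b) In expectation, $\beta^{O(1)}$ children are not skipped, and the radii and thresholds of the executed calls sum to $\beta^{O(1)}(r+t)$. The time outside these calls is $O^*(1+r/s)$.*

*(c) Child $c$ has $\widetilde O(1)$ potential calls. Their types depend only on $t_c$, and their second point is $y_c$. The expected total size of all potential calls is $\beta^{O(1)}N$.*

*Proof.* (a) If $c$ is skipped, then $g_c\le t_c/\beta$ on $\Delta$ by (3). So $A_c\ge3/4$ on $\Delta$, which gives $\psi_c\le\theta_c$.

Now let $\delta$ be as in the statement. Then $A(\delta)\ge3/4$ throughout. For $c\notin W$ we have $\psi_c\le\theta_c$, hence $A_c(\delta)>0$ and $g_c(\delta)\le t_c$. Lemma 5 applies.

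(b) Let $z_c$ be the maximum of $g_c$ over $\Delta$ in iteration $c$, or $0$ if $\Delta$ is empty. It is independent of $t_c$. Call $c$ *decisive* if $z_c>4\beta Lt_c$, and call a maximizer its *witness*. A decisive child is added. So the witness $\delta$ of any later decisive child has $A'_c(\delta)>0$, and thus $g_c(\delta)\le4\beta t_c$.

By (3), no witness is spanned by $O(\log n)$ later ones. Reading the witnesses backwards shows that there are only $O(\log n)$ of them. By (1),
$$\sum_{c\in\mathcal C}\mathbb E\min\Big(1,\frac{z_c}{4\beta L\bar t}\Big)\le O(\log n)+\frac{|\mathcal C|}B,\qquad\text{so}\qquad\sum_{c\in\mathcal C}\mathbb E\min(1,z_c/\bar t)\le\beta^{O(1)}.$$

A child is skipped unless $t_c<\beta^2Lz_c$. By (1), this bounds the number of children that reach step 2. By (2), the thresholds used in step 1 for child $c$ sum to $O(\log n)\cdot(\bar t/B+\min(\bar t,\beta z_c))$. Summing over $c$ proves (b).

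(c) Each potential call of child $c$ has size at most $\beta Lw_cM/t_c$. Apply (1). ∎

### 4.3 Pruning and Synchronization

**Lemma 9 (Pruning).** *Given a type, points $x,y$ and a radius $r$, we can construct a pruned scheme and evaluate it within distance $r+t$ of $x$ and $y$, in time $O^*(N+r+t+1)$. W.o.p., the following holds for the points $x+u$ and $y+u'$:*

- *if $|u'|,|u-u'|\le r+t$, then equal raw labels imply $D(x+u,y+u')\le t/2$;*
- *if $|u'|,|u-u'|\le r$, then equal labels imply $G(x+u,y+u')\le t$.*

*In the same time we can compute a $32\alpha$-table.*

*Proof.* For the table, take $\log^2n$ independent schemes and let $A(\delta)$ be the fraction in which $x+\delta$ and $y$ have equal labels. This is correct by Lemma 6(b) and Hoeffding's inequality.

*Construction.* An initial call sets $R=\lceil B^2(r+t+1)\rceil$. If the type is trivial or $B^{\ell-1}<LR$, a call returns a full scheme with sharing. Otherwise it runs Algorithm 1 with radius $r+t$ and $\beta=32\alpha$. For $c\in W$, it constructs $S_c$ recursively at $x_c,y_c$, with radius $r+t$ and the same $R$. The subroutine calls of Algorithm 1 are answered as follows.

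- The tests in step 1 use the table above, through new initial calls.
- For a table with threshold $t'$ in step 2, recursively construct $\log^2n$ schemes with threshold $t'/2$, radius $r+t$ and the same $R$. For each, sample $B^3$ values $u\in[0,R)$. The entry at $\delta$ is the fraction of all samples for which $x_c+u+\delta$ and $y_c+u$ have equal labels.

Among calls with the same $R$, the quantity $r+t$ grows by a factor $\alpha^{O(1)}$ per level, so it stays below $R/B$. The set $W$ does not depend on the ranks of the returned scheme, so the result is a pruned scheme.

*Correctness.* We prove both implications by induction, with the bounds on $|u'|$ increased by $R$. The tables of step 2 are then correct by induction, translation, Lemma 6(b) and Hoeffding's inequality. Full schemes are covered by Lemma 6(a).

Otherwise, equal raw labels give $G_c(x_c+u,y_c+u')\le t_c$ for $c\in W$, and so $g_c(u-u')\le2t_c$. Lemma 8(a) and another translation give $D(x+u,y+u')\le t/2$. Equal labels yield equal raw labels after moving each point by at most $t/4$, which proves the second implication.

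*Running time.* Give a call the weight $N+r+t+R/B^2$. Its own work, including the later evaluation of its part of a scheme on $O(R)$ points, is $O^*(R)$. For full schemes this follows from Lemma 6(c). By Lemma 8, the expected total weight of the nontrivial calls grows by a factor $\alpha^{O(1)}$ per level. ∎

**Lemma 10 (Synchronization).** *For a nontrivial type with $\ell\ge1$, we can compute $\sigma(x)\in[0,t/4]$ in time $O^*(N+t)$, reading only the string that contains $x$. If $G(x,y)\le t/\lambda$, then with probability $1-o(1)$,*
$$D(x+\sigma(x),\,y+\sigma(y))\le t.$$

*Proof.* Apply Lemma 9 to the points $x,x$ with radius $0$. Let $x+\sigma(x)$ be the point at which the label of $x$ attains its minimum rank. We first show that the runs for $x$ and for $y$ construct the same scheme with probability $1-o(1)$. Let $\eta=\lambda^{-1/2}$.

*The tables are close.* Consider the potential calls $v$ that inherit $R$ from the root. Their types $(\ell_v,M_v,t_v)$ depend only on thresholds, and their points $x_v$ and $y_v$ in the two runs are fixed. So the result of each such call is defined in both runs, even if it is not executed.

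Define offsets $a_v$ from the top down, starting with $0$. Let $G_v$ be the distance of $x_v$ and $y_v+a_v$ in $G_{\ell_v,M_v}$. Apply Lemma 4(c) to this pair to get a shift $e_v$, and give all subcalls of $v$ the offset $a_v+e_v$.

The distances $G_v$ grow by a factor of at most $4$ per level, so $|a_v|\le t\le R/B$. By (1), the expected sum of $G_v/t_v$ grows by a factor of at most $L$ per level. Hence $\mathbb E\sum_vG_v/t_v\le\alpha/\lambda$.

For $v$ below the root, take its scheme in the run for $x$. Let $f_v$ be the fraction of $u\in[-R,2R)$ for which $x_v+u$ and $y_v+a_v+u$ get different labels. Lemma 6(b) and translation give $\mathbb E\sum_vf_v\le2\alpha^2/\lambda$. So with probability $1-o(1)$, all $f_v\le\eta/10$.

In that case, two step-2 tables that the runs compute *from the same schemes* differ by at most $6\max_vf_v+3/B\le\eta$ in every entry. The term $3/B$ covers the offset $a_v$ and, w.o.p., the two sampling errors.

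*The decisions agree.* Call the root *relevant*. Call a subcall of a relevant call relevant if it inherits $R$ and at least one of the runs would make it. Relevance does not depend on the randomness inside the call. By Lemma 8(b), the expected number of relevant calls, and of additions made in them by either run, is $\alpha^{O(h)}$.

Consider an iteration $c$ of a relevant call. The values $\psi_c,\psi'_c$ of the two runs are defined even if $c$ is skipped, and they are independent of $\theta_c$. Call the iteration *unlucky* if $|\psi_c-\psi'_c|\le\eta$ and exactly one run adds $c$. By the exponential distribution of $\theta_c$,
$$\Pr[\text{unlucky}]\le\eta\log^2n\cdot\Pr[\text{some run adds }c].$$
So the expected number of unlucky iterations is at most $\eta\,\alpha^{O(h)}$, which is $o(1)$ for large $\kappa$.

If there are none, the runs agree in all relevant calls, by induction on the level and the iteration. Indeed, a child skipped by both runs is added by neither. For any other child, all tables involved come from relevant calls, and hence from identical schemes. Thus $|\psi_c-\psi'_c|\le\eta$, and the decisions coincide.

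*Conclusion.* Take $e$ from Lemma 4(c) for $x,y$, and consider the scheme constructed for $x$. Given its raw labels, $\sigma(x)$ is uniform in $[0,m)$. By Lemma 6(b), with probability $1-o(1)$ the points $x$ and $y$ have equal labels, and $x+\sigma(x)$ and $y+e+\sigma(x)$ have equal raw labels.

If the two schemes are also the same, then $y+e+\sigma(x)$ and $y+\sigma(y)$ have equal raw labels. Their $D$-distance is at most $t/2$ by Lemma 9, applied to the run for $y$. Finally, $D(x+\sigma(x),y+e+\sigma(x))\le4t/\lambda$ by translation. ∎

### 4.4 One-Sided Queries

A one-sided query cannot afford to hash $X$ at $t$ shifts. Instead, it replaces points of $X$ by similar points of $Y$. We use a variant of Indyk's data structure [Ind01], proved in Appendix A.

**Lemma 11 (Near Neighbors).** *Given $\rho>0$ and $p\le\mathrm{poly}(n)$ vectors in $\ell_\infty^d$, we can build in time $p\cdot\mathrm{poly}(d,\log n)$ a structure with query time $\mathrm{poly}(d,\log n)$. A query returns a vector within distance $O(\rho\log^2n)$ or fails. It does not fail if some vector is within distance $\rho$.*

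**Lemma 12 (Locators).** *Given a type and an interval $I$ of $Y$, we can build a locator in time $O^*(N+|I|+t)$. On a point $x$, it returns some $z\in I$ or fails, in time $O^*(N+1)$. For fixed $x$ and $y\in I$, it returns a $z$ with $D(y,z)\le t$, except with probability $\lambda D(x,y)/t$.*

*In time $O^*((N+1)(|I|+t))$ we can build a safe locator, which in addition w.o.p. returns only points $z$ with $D(x,z)\le t$.*

*Proof.* For a trivial type return any point. On level $0$, look up the symbol of $x$ in a dictionary. Otherwise draw thresholds and choose $W$ as follows.

- In a safe locator, $W=\mathcal C$, and the children are safe as well.
- In an ordinary locator with $B^{\ell-1}\ge L(|I|+t)$, run Algorithm 1 on $y_0,y_0$ for some $y_0\in I$, with radius $|I|$ and the tables of Lemma 9.
- In the remaining case use $W=\mathcal C$, here and everywhere below. On each lower level, build just one locator per rounded type, on a common interval.

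For $c\in W$, let $I_c$ be $I+cB^{\ell-1}$ widened by $t$ on both sides. In the third case, let it be the common interval, chosen to contain this one. Build a locator on $I_c$ of the rounded type $(\ell-1,w_cM,t'_c)$, where $t'_c=t_c/(\alpha L)$.

Next, label $I_c$ by $J=\log^{10}n$ independent schemes of type $(\ell-1,w_cM,t_c)$. Use Lemma 9, or full schemes with sharing in the third case. Give each pair (scheme, label) a random sign, and add up the $J$ signs of a point $p\in I_c$. Repeating with $\log^2n$ sign functions gives a vector $V_c(p)$. W.o.p., for all $p,p'\in I_c$:

- If $G_c(p,p')\le2t'_c$, each label differs with probability at most $2/L$, so $\|V_c(p)-V_c(p')\|_\infty\le2\log^2n$.
- If $G_c(p,p')>t_c$, all labels differ. Each coordinate then differs by at least $\sqrt J$ with constant probability, so $\|V_c(p)-V_c(p')\|_\infty\ge\log^5n$.

Store the vectors $(V_c(z_c))_{c\in W}$ for $z\in I$ using Lemma 11, with $\rho=2\log^2n$. A query recursively locates each $x_c$ at a point $p_c$ and then searches for $(V_c(p_c))_{c\in W}$. It fails if any of these steps fails.

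*Correctness.* We prove the error bound with $\lambda_\ell=(\alpha L^2)^\ell\le\lambda$ in place of $\lambda$. If $G_c(x_c,y_c)\le t'_c$, apply the induction hypothesis to the point $y_c+e\in I_c$ from Lemma 4(c). Success gives $G_c(y_c,p_c)\le2t'_c$. So this inequality holds for all $c\in W$, except with probability
$$\sum_{c\in\mathcal C}9\lambda_{\ell-1}\,G_c(x_c,y_c)\,\mathbb E[1/t'_c]\le\lambda_\ell D(x,y)/t.$$

In that case the search returns some $z$ whose vector is within $O(\log^4n)$ of the vector of $y$. Hence $G_c(y_c,z_c)\le t_c$ for all $c\in W$. Now $D(y,z)\le t$ follows from Lemma 5, or from Lemma 8(a) and two translations.

Whenever a safe locator returns $z$, we have $G_c(x_c,z_c)\le D_c(x_c,p_c)+G_c(p_c,z_c)\le2t_c$ for all $c\in\mathcal C$. So $D(x,z)\le t$ by Lemma 5.

*Running time.* The expected total size of the subproblems grows by a factor of at most $\alpha L^2$ per level. This gives the query time. Building one node $v$ costs $O^*(N_v+|I|+t)$, where $N_v$ is its size. A safe locator has $O^*(N)$ nontrivial nodes in expectation. An ordinary one has $\alpha^{O(h)}$ nodes down to the third case, by Lemma 8(b). Each occurrence of the third case builds $\widetilde O(1)$ nodes on intervals of length $O^*(|I|+t)$, and costs $O^*(|I|+t)$ by Lemma 6(c). ∎

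**Lemma 13 (Small Thresholds).** *For a nontrivial type and a point $y$, we can preprocess $Y$ in time $O^*(N(t+1))$ so that a $\lambda^3$-table for any $x$ and $r$ takes time $O^*(N+r/t+r/s)$.*

*Proof.* Let $\rho=\lfloor M\rfloor$, $t_1=t/(256\alpha)$ and $t_2=t_1/(100\lambda)$. By Lemma 9, compute a $32\alpha$-table $A_0$ for $y,y$ with threshold $t/2$, radius $3\rho$ and step $1$. Also build $\log^2n$ copies of

- a locator of type $(\ell,M,t_2)$ on $y+[-2\rho,2\rho]$, and
- a safe locator of type $(\ell,M,t_1)$ on $\{y\}$.

Since $\rho\le Nt$, this takes the stated time.

Cover $x+[-r,r]$ by $O(1+r/M)$ intervals $x'+[-\rho,\rho]$. For each interval and each copy, locate $x'$ at some $y+v$, and then run the safe locator on $x'-v$. If it returns $y$ for some copy, give $x'+\delta$ the entry $A_0(v+\delta)$. Otherwise give it the entry $0$. Apart from writing the entries, this takes time $O^*(N)$ per interval.

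If the safe locator returns $y$, then $G(x'+\delta,y+v+\delta)\le2t_1$ for all $|\delta|\le\rho$, by translation. The entries are then correct by the triangle inequality.

It remains to show that some copy succeeds if $G(x'+\delta,y)\le t/\lambda^3$ for some $|\delta|\le\rho$. By Lemma 4, $x'$ then has $D$-distance at most $4t/\lambda^3$ from a point of $y+[-2\rho,2\rho]$. With probability $1-o(1)$ the first locator gives $D(x',y+v)\le2t_2$, and hence $D(x'-v,y)\le4t_2$. The safe locator then succeeds with probability at least $0.9$. ∎

**Lemma 14 (One-Sided Test).** *Let $t>T\ge1$. For a nontrivial type and a point $y$, we can preprocess $Y$ in time $O^*(TN)$ so that a $\lambda^4$-test for any $x$ takes time $O^*(N+t/T)$.*

*Proof.* Set $s=\lceil T/B^2\rceil$ and $\beta_\ell=\lambda^3L^\ell\le\lambda^4$. We compute $\beta_\ell$-tables of any radius $r$ recursively. Calls with threshold at most $T$ use Lemma 13.

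For a larger threshold, cover the offsets by $O(1+r/M)$ intervals of radius $\min(r,M)$, centered on the grid. At each center, run Algorithm 1 with radius $\min(r,M)+t\le2B^{\ell-2}$ and $\beta=\beta_{\ell-1}$. Call an offset *good* if its entry in $A_c$ is positive for all $c\in W$. Repeat this $\log^2n$ times. The output at $\delta$ is $1$ if some repetition found a good offset within distance $t/2$ of $\delta$, and $0$ otherwise.

All intervals use the same potential calls. This is harmless, since the computation for one interval does not use results from another.

*Correctness.* A good offset $\delta'$ has $D(x+\delta',y)\le t/4$ by Lemma 8(a). So an output $1$ implies $G(x+\delta,y)\le t$.

Conversely, let $G(x+\delta,y)\le t/\beta_\ell$. Shift $x+\delta$ as in Lemma 4(c), and move by at most $s-1<t/B^2$ to a grid point $x+\delta'$. Then $|\delta'-\delta|\le t/2$ and
$$\sum_{c\in\mathcal C}G_c(x_c+\delta',y_c)\le2t/\beta_\ell+|\mathcal C|\,t/B^2\le3t/\beta_\ell.$$
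By (1), with probability $1-o(1)$ each term is at most $t_c/\beta_{\ell-1}$, and then $\delta'$ is good.

*Query time.* Give a call the weight $N+(r+t)/T$. Splitting into intervals increases the weight by a constant factor, since $Nr/M=r/t\le r/T$ and $t<M$. By Lemma 8, the expected total weight therefore grows by a factor $\lambda^{O(1)}$ per level. The own work of a call is $O^*$ of its weight. This includes the calls to Lemma 13, because their thresholds are at least $T/B^3$.

*Preprocessing.* By Lemma 8(c), the types and second points of all potential calls are independent of $X$, and their expected total size is $O^*(N)$. We enumerate them and apply Lemma 13 to those with threshold at most $T$. ∎

### 4.5 Two-Sided Queries

**Lemma 15 (Two-Sided Test).** *Let $T\ge1$ and $\Gamma_\ell=\lambda^4(\lambda L)^\ell$. For a nontrivial type, we can preprocess $x$ and $y$ separately in time $O^*(TN)$ so that a $\Gamma_\ell$-test takes time $O^*(1+t/T)$.*

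*Proof.* We distinguish three cases.

1. If $t\le T$, store the labels of $\log^2n$ independent full schemes, and accept if any of them agree. Lemma 6 gives all claims.
2. If $t\ge TN$, use Lemma 14. Its query time is $O^*(t/T)$.
3. Otherwise perform $\log^2n$ independent trials, and accept if one succeeds.

In a trial, apply Lemma 10 with threshold $t'=t/(L\Gamma_{\ell-1})$ to get $x'=x+\sigma(x)$ and $y'=y+\sigma(y)$. Draw thresholds for $(\ell,M,t)$. Using recursive tests, try to certify $G_c(x'_c,y'_c)\le t_c$ for all $c\in\mathcal C$. Abort before the thresholds of the executed tests sum to more than $t$. The trial succeeds if all children are certified.

*Correctness.* Success implies $D(x',y')\le t/4$ by Lemma 5, and so $G(x,y)\le t$.

Conversely, let $G(x,y)\le t/\Gamma_\ell=t'/\lambda$. With probability $1-o(1)$ we have $D(x',y')\le t'$. Then by (1), with probability $1-o(1)$, all children satisfy $G_c(x'_c,y'_c)\le t_c/\Gamma_{\ell-1}$ and can be certified. By (2), the thresholds used sum to $O(|\mathcal C|\bar t/B+\Gamma_{\ell-1}t')=o(t)$, so the trial is not aborted.

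*Preprocessing.* The type of a potential call depends only on public randomness, and each of its two points depends in addition only on its own string. So each side can enumerate all potential calls and store its data in a tree. Their expected total size grows by a factor of at most $L$ per level. In case 3, synchronization costs $O^*(M/t'+t')=O^*(TN)$, because $t<TN$.

*Query time.* The total threshold of the executed calls grows by a factor of at most $\log^2n$ per level. A call in case 2 or 3 costs $O^*(t/T)$, including its subcalls that are trivial or in case 1. ∎

### 4.6 Proof of the Main Theorems

*Proof of Theorems 1 and 2.* Put
$$T=k/q,\qquad t=\Gamma_h\alpha Bk,\qquad M=2\alpha tB^h/K,\qquad g(n)=2\Gamma_h\alpha^2B^3.$$
Since $K\ge kg(n)$, we have $M\le B^{h-2}$. The type $(h,M,t)$ is nontrivial, with $N=O^*(n/K)$ and $t/T=O^*(q)$.

Let $x,y$ be the first positions of the strings. By Lemma 4(d), $\mathrm{ED}(X,Y)\le k$ implies $G(x,y)\le t/\Gamma_h$, and $\mathrm{ED}(X,Y)\ge K$ implies $G(x,y)\ge2t$. So Lemmas 14 and 15 solve the gap problem within the claimed expected times.

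For worst-case bounds, stop each phase at $100$ times the bound on its expected time, and take the majority over $O(\log n)$ independent copies. ∎

## 5 Lower Bounds

### 5.1 Hiding a Block

We first count only the symbols that are read. The construction adapts the random shifts of [BEK+03, AN10].

**Lemma 16.** *Let $m=\lfloor n/(4K)\rfloor$ and $1\le j\le m$. Suppose that a correct algorithm reads at most $P_X$ and $P_Y$ symbols to preprocess $X$ and $Y$, and at most $Q$ symbols in the query. Then*
$$a=\lfloor30(P_X/m+Q/j)\rfloor\quad\text{and}\quad b=\lfloor30(P_Y/m+Q/j)\rfloor$$
*satisfy $ab\ge k/(10j)$.*

*Proof.* Let $X$ be uniform over an alphabet of size $n$, and mark $m$ disjoint blocks of length $4K$. Choose $j$ *active* blocks at random, and a random *special* block among them. Let $d=\lfloor k/(2j)\rfloor+1$.

In the close case, obtain $Y$ by rotating each active block by an independent uniform amount in $[0,d)$. Then $\mathrm{ED}(X,Y)\le k$. In the far case, additionally replace the special block of $Y$ by fresh random symbols. At most $(7n^2)^K=o(n^{4K})$ strings lie within distance $K$ of $X$, so $\mathrm{ED}(X,Y)\ge K$ with probability $1-o(1)$.

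Consider the close case. Each string alone is independent of the active set. Given the active set, the pair $(X,Y)$ is independent of which block is special. By Markov's inequality, with probability at least $14/15$, the algorithm reads at most $a$ symbols of $X$ and $b$ symbols of $Y$ in the special block.

The two cases can be coupled to agree until the algorithm has read both ends of a pair matched by the rotation of the special block. In the far case, this rotation is independent of the execution. So the coupling breaks within the budgets $a,b$ with probability at most $ab/d$. Hence $2/3-1/15-ab/d\le1/3+o(1)$, which gives $ab\ge d/5$. ∎

### 5.2 Decision Trees and Noisy Rotations

Lemma 16 gives no bound when the preprocessing reads much more than $\sqrt k$ symbols per block. In that range we must use that the query sees only $Q$ words of the preprocessed data.

Let $U_\rho$ be the noise operator on $\{\pm1\}^b$, which multiplies the degree-$i$ Fourier part of a function by $\rho^i$. A randomized algorithm has *revealment* $\delta$ if, on a uniform input, it reads each bit with probability at most $\delta$. If it outputs a real number $Z$, and $F(z)=\mathbb E[Z\mid z]$, then
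$$\|U_{1-\eta}F\|_2^2\le(\mathbb EZ)^2+\frac{\delta}{\eta^2}\,\mathbb EZ^2.\tag{4}$$

This follows from the argument of Schramm and Steif [SS10], which we recall. Let $F_i$ be the degree-$i$ part of $F$. Let $\bar F_i$ be its conditional expectation given the coins and the bits read. Fixing these bits preserves the coefficient in $F_i$ of every $i$-set that avoids them. By Parseval's identity, $\|F_i\|_2^2\ge\mathbb E\bar F_i^2+(1-i\delta)\|F_i\|_2^2$. Since $\|F_i\|_2^2=\mathbb E[Z\bar F_i]$, the Cauchy–Schwarz inequality gives $\|F_i\|_2^2\le i\delta\,\mathbb EZ^2$ for $i\ge1$. Summing yields (4).

The next lemma says that, under noise, an adaptive algorithm cannot home in on any position.

**Lemma 17 (Flatness).** *Let $f(z)$ be the probability that an algorithm with revealment $\delta$ reads a fixed bit on input $z$. For $0<\varepsilon<1$, there is $\delta'=O(\delta\varepsilon^{-2}\log^7n)$ with $\|(U_{1-\varepsilon/2}f-\delta')_+\|_2\le n^{-5}$.*

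*Proof.* Let $I=\lceil11\log n\rceil$, $\eta=\varepsilon/(2I)$ and $\gamma=\delta\varepsilon^{-2}\log^6n$. We may assume $\gamma\le1$. Put $f_i=U_{1-\eta}^if$ and $e_i=\|(f_i-i\gamma)_+\|_2^2$. Each $f_i$ has mean at most $\delta$, and is the acceptance probability of an algorithm with revealment $\delta$.

Estimate $f_i(z)$ by the average $\hat f$ of $J=\lceil\log^3n/\gamma\rceil$ independent runs, and output $Z=(\hat f-(i+1)\gamma)_+$. This algorithm has revealment $J\delta=o(\eta^2)$. Also $\Pr[Z>0]\le\delta/\gamma=o(1)$, so $(\mathbb EZ)^2=o(\mathbb EZ^2)$.

By Jensen's inequality, $(f_{i+1}-(i+1)\gamma)_+\le U_{1-\eta}\mathbb E[Z\mid\cdot\,]$. So (4) gives $e_{i+1}=o(\mathbb EZ^2)$.

By Bernstein's inequality, w.o.p. $\hat f\le(1+\frac1{2I})f_i+\gamma/2$. For $i<I$ this implies $Z\le2(f_i-i\gamma)_+$. Therefore $e_{i+1}\le e_i/2+2^{-\Omega(\log^2n)}$, and $e_I\le n^{-10}$.

Take $\delta'=I\gamma$. We have $(1-\eta)^I\ge1-\varepsilon/2$, and by Jensen's inequality further noise does not increase the norm in question. ∎

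Define a *correlated pair* $(x,y)$ as follows. Draw a uniform $z\in\{\pm1\}^b$. Make two independent noisy copies of $z$, each with correlation $\rho=1-\varepsilon$ per bit. Rotate each copy by an independent uniform amount in $[0,d)$.

**Lemma 18 (Rectangles).** *Let $d\le b\le n$, $\frac1{100n}\le\varepsilon\le\frac1{100}$ and $C\ge1$. Let $F,F'\subseteq\{\pm1\}^b$ have densities $\mu,\mu'\ge2^{-C}$ and be recognized by decision trees of depth $H$. If $CH/d\le\varepsilon^4/\log^{10}n$, then a correlated pair lies in $F\times F'$ with probability at least $(1-o(1))\mu\mu'$.*

*Proof.* We sample a pair of accepting leaves and compare its distribution with that of a correlated pair.

At a node of the tree for $F$, let the *bias* $a$ be the mean of the queried bit for a uniform element of $F$ reaching that node. Along every accepting path with answers $x_j$ and biases $a_j$,
$$\prod_j(1+a_jx_j)=1/\mu.\tag{5}$$
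Taking logarithms and applying Pinsker's inequality gives $\mathbb E\sum_ja_j^2=O(C)$ for a uniform element of $F$. The same holds for $F'$, with biases $a'_j$ and answers $y_j$. Call a bias *small* if its absolute value is at most $\varepsilon/10$.

*The sampling process.* Draw $z$ and the two rotations, and index all bits by their coordinates in $z$. Walk down the first tree. At coordinate $j$, give the answer $x_j$ with probability
$$\tfrac12(1+a_jx_j+\rho x_jz_j)\ \text{ if }a_j\text{ is small},\qquad\tfrac12(1+a_jx_j)\ \text{ otherwise}.$$
Walk down the second tree in the same way, with independent coins. Since $z$ is uniform, each walk ends in an accepting leaf, distributed as for a uniform element of its set. Let $\mathcal J$ be the set of coordinates read by both walks, and let $V=\sum_{j\in\mathcal J}(a_j^2+a_j'^2)$.

Because of its random rotation, each walk has revealment $\delta=H/d$. It can also be implemented on a copy of $z$ with correlation $1-\varepsilon/2$, by replacing $\rho$ with $\rho/(1-\varepsilon/2)\le1-\varepsilon/2$. So Lemma 17 bounds its probability of reading coordinate $j$ given $z$. The two walks are independent given $z$. Hence
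$$\mathbb EV\le O(\delta'C)+2bn^{-5}=o(\varepsilon^2).$$
In particular, with probability $1-o(1)$ all biases on $\mathcal J$ are small.

*Comparison.* Fix the rotations and a pair of accepting leaves whose biases on $\mathcal J$ are small. A coordinate $j\in\mathcal J$ contributes the factor
$$\tfrac14\big((1+a_jx_j)(1+a'_jy_j)+\rho^2x_jy_j\big)$$
to the probability of sampling these leaves. For a correlated pair it contributes $\frac14(1+\rho^2x_jy_j)$. By (5), a correlated pair reaches these leaves with $\mu\mu'/\prod_{j\in\mathcal J}R_j$ times the sampling probability, where
$$R_j=1+\phi_j\Big(\frac1{(1+a_jx_j)(1+a'_jy_j)}-1\Big)>0,\qquad\phi_j=\frac{\rho^2x_jy_j}{1+\rho^2x_jy_j}.$$
It therefore suffices to show that $\prod_jR_j\le1+o(1)$ with probability $1-o(1)$ under the sampling process. Since $|\phi_j|\le1/\varepsilon$,
$$\sum_j\ln R_j\le-\sum_j\phi_ja_jx_j-\sum_j\phi_ja'_jy_j+O(V/\varepsilon),$$
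where the sums range over those $j\in\mathcal J$ at which both biases are small.

For the first sum, condition on the rotations and the entire first walk, and expose the second walk step by step. The bits $z_j$ remain independent, and at the coordinates in question they have mean $\rho x_j/(1+a_jx_j)$. So the answer $y_j$ has probability $\frac12(1+\rho^2x_jy_j)+O(|a_j|+|a'_j|)$.

The increment $\phi_ja_jx_j=a_j\rho^2y_j/(1+\rho^2x_jy_j)$ has mean zero under the main term. Thus its conditional mean is $O((a_j^2+a_j'^2)/\varepsilon)$ in absolute value, and its square is at most $a_j^2/\varepsilon^2$. Splitting the sum into a martingale and a drift gives
$$\mathbb E\Big|\sum_j\phi_ja_jx_j\Big|=O\big(\sqrt{\mathbb EV}/\varepsilon+\mathbb EV/\varepsilon\big)=o(1).$$
The second sum is symmetric, and Markov's inequality completes the proof. ∎

### 5.3 Proof of Theorem 3

Apply Lemma 16 with $j=m$, and note that it forces $a,b\ge1$. For $P_X=0$ this gives $Q=\Omega(m)$ and $(P+Q)Q=\Omega(mk)$, which is part 1. For $P_X=P_Y=P$ it gives $P+Q=\Omega(n/K)$.

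Now consider a two-sided algorithm with $K\le kn^{o(1)}$. We claim that
$$Q\cdot(PK/n+Q)\ge k/\xi\qquad\text{for some }1\le\xi\le n^{o(1)}.\tag{6}$$

Let $b=2K\lceil\log n\rceil$, $d=\lceil k/8\rceil$ and $\varepsilon=k/(100b)$. Choose one of $\lfloor n/b\rfloor$ disjoint blocks of length $b$ at random. Outside it, $X$ and $Y$ are the same uniform binary string. Inside it, there are two cases.

- In the close case they form a correlated pair. The rotations cost at most $k/4$ edits, and the expected number of noisy mismatches is at most $k/100$. So $\mathrm{ED}(X,Y)\le k$ with probability at least $0.98$.
- In the far case they are independent and uniform. Since $(9n)^K=o(2^b)$, we have $\mathrm{ED}(X,Y)\ge K$ with probability $1-o(1)$.

Each string alone is independent of the chosen block. So with probability at least $0.98$, each preprocessing reads at most $H_0=100P/\lfloor n/b\rfloor$ symbols in it.

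Fix the coins, the block, and the symbols outside it. The words read by the query form one of $2^{O(Q\log n)}$ transcripts. The inputs that produce a given transcript, and on which both preprocessings respect the budget $H_0$, form a rectangle $F\times F'$. Each side is recognized by a decision tree of depth $H=H_0+Q$, which simulates the preprocessing and then checks the words in the transcript. For a suitable $C=O(Q\log n)$, the rectangles of density below $2^{-C}$ have total density at most $0.01$.

Averaged over the fixed choices, the rejecting rectangles of density at least $2^{-C}$ therefore have probability at least $0.6$ in the far case. If $CH/d\le\varepsilon^4/\log^{10}n$, then by Lemma 18 the algorithm also rejects with probability at least $0.6-o(1)$ in the close case. This contradicts correctness, and (6) follows.

If $Q^2\le k/(2\xi)$, then (6) gives $PQ\ge n^{1-o(1)}$. Otherwise let $j=\lceil10^5Q^2/k\rceil=O(\xi Q^2/k)$, and let $m=\lfloor n/(4K)\rfloor$ as before. If $j>m$, then $Q^2=\Omega(mk)\ge n^{1-o(1)}$. If $j\le m$, then Lemma 16 gives
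$$P/m+Q/j\ge\sqrt{k/j}\,/\,100,$$
while $Q/j\le\sqrt{k/j}\,/\,300$ by the choice of $j$. Hence $PQ=\Omega(mQ\sqrt{k/j})=\Omega(mk/\sqrt\xi)\ge n^{1-o(1)}$. ∎

## A Proofs of Lemmas 4, 5 and 11

We use two facts about the weights: $w_c\ge1/(BL)$ for $0\le c<B$, and $\tau:=\sum_{c\notin\mathcal C}w_c\le2^{-\Omega(\log^2n)}$.

*Proof of Lemma 4.* Part (a) follows by induction, comparing the lengths of paths.

(b) We prove the bound with the factor $2^{\ell/h}$. For $\ell=0$ we have $u=0$. Otherwise write $u=bB^{\ell-1}+u'$ with $|b|<B$ and $|u'|<B^{\ell-1}$. The term $c$ of $D(x+u,y+u)$ is $G_c(x_{c+b}+u',y_{c+b}+u')$. By induction, scaling, and $w_c\le2^{1/h}w_{c+b}$, it is at most $2^{\ell/h}G_{c+b}(x_{c+b},y_{c+b})$. Summing over $c$ proves the bound for $D$. Translating paths proves it for $G$.

(c) Take a path from $x$ to $y$ of length at most $G(x,y)+\epsilon<B^\ell$, and let $-e$ be its net shift. Translate each jump backwards by the net shift that precedes it. The translated jumps form a path from $x$ to $y+e$. By (b) and the triangle inequality, $D(x,y+e)\le2(G(x,y)+\epsilon)$. Also $|e|\le G(x,y)+\epsilon$. There are finitely many possible $e$, so we can let $\epsilon\to0$.

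(d) *Lower bound.* Let $\mathrm{ed}_\ell(x,y)$ be the edit distance of the length-$B^\ell$ substrings starting at $x$ and $y$. We show that $G_{\ell,M}\ge M\,\mathrm{ed}_\ell/(BL)^\ell$. The right-hand side is a pseudometric that is at most $1$ on adjacent points, so it suffices to compare it with $D_{\ell,M}$. For $\ell=0$ the two are equal. For $\ell\ge1$, use induction on the children $0\le c<B$ and the inequality $\mathrm{ed}_\ell(x,y)\le\sum_{c=0}^{B-1}\mathrm{ed}_{\ell-1}(x_c,y_c)$.

*Upper bound.* If $X=Y$, then $G(x,y)=0$. Otherwise fix an optimal alignment, which turns $X[i]$ into $Y[f(i)..f(i+1))$ at cost $d_i$. Extend it by $f(i)=i$ and $d_i=0$ on the padding. Then $|f(i+1)-f(i)-1|\le d_i$, and $d_i=0$ implies $X[i]=Y[f(i)]$.

Let $E_\ell(i)$ be the total cost within distance $2B^\ell\log^3n$ of $i$. Viewing $i$ as a point of $X$ and $f(i)$ as a point of $Y$, we claim that
$$G_{\ell,M}(i,f(i))\le BL^\ell E_\ell(i)+\ell\tau M.$$
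This is clear for $\ell=0$. For $\ell\ge1$, the children outside $\mathcal C$ contribute at most $\tau M$. A child $c\in\mathcal C$ contributes at most $G_c(i_c,f(i_c))+E_\ell(i)$, by shifting $f(i)+cB^{\ell-1}$ to $f(i_c)$. Moreover, $\sum_{c\in\mathcal C}E_{\ell-1}(i_c)=O(\log^3n)\,E_\ell(i)$. The claim follows by induction. For $\ell=h$ it gives the upper bound, since $h\tau M\le1$. ∎

*Proof of Lemma 5.* Suppose that $D(x,y)>t/4$, and write $g_c=G_c(x_c,y_c)$. If some $c\in\mathcal C$ has $g_c>4\bar t$, then certainly $g_c>4t_c$, so assume that there is no such child.

The children outside $\mathcal C$ contribute at most $\tau M=o(t)$ to $D(x,y)$. Those in $\mathcal C$ with $g_c\le8\bar t/B$ contribute $O(t/\log n)$. So the remaining children contribute $\Omega(t)$. By (1), each of them independently satisfies $g_c>4t_c$ with probability at least $g_c/(8\bar t)$. The probability that none does is $\exp(-\Omega(\log^4n))$. ∎

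*Proof of Lemma 11.* Scale so that $\rho=1$. We build a tree whose nodes hold a set $S$ of vectors and a current coordinate. Let $\mu$ be a median of that coordinate in $S$, and let $n_j$ count the vectors in which it exceeds $\mu+2j$. Since $n_0\le\mathrm{poly}(n)$, some $j=O(\log^2n)$ satisfies $n_j\le(1+1/\log n)n_{j+1}$. These $n_j$ vectors form the *upper* child. Define $j'$ and the *lower* child symmetrically. Both children have size at most $|S|/2$ and keep the same coordinate. The *middle* child holds the vectors with value in $[\mu-2j'-2,\mu+2j+2]$ and moves on to the next coordinate.

A query goes to the upper child if its value exceeds $\mu+2j+1$, to the lower child if its value is below $\mu-2j'-1$, and to the middle child otherwise. It fails on reaching an empty set. A vector within distance $1$ of the query is never lost. Any vector that remains after the last coordinate is within distance $O(\log^2n)$. The depth of the tree is $d+O(\log n)$.

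To bound its size, let $\epsilon=2/\log n$. The upper child satisfies
$$n_j^{1+\epsilon}\le(1+1/\log n)\,n_{j+1}\,(|S|/2)^\epsilon\le n_{j+1}|S|^\epsilon,$$
and the lower child satisfies the analogous bound. The vectors counted on the right-hand sides, together with the middle child, partition $S$. So the sum of $|S|^{1+\epsilon}$ does not increase from one depth to the next, and each depth stores at most $p^{1+\epsilon}=O(p)$ vectors. ∎
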